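\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_t}

\begin{document}

\title{\bf A short proof of weak convergence of the independence process in conditional quantile location-scale models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birke, Neumeyer and Volgushev (2017) obtained an asymptotic expansion and a Gaussian limit for the empirical independence process of covariates and residuals in a nonparametric quantile location-scale model. Here their theorem is derived, for the same estimators, from Bernstein's inequality and the classical Donsker theorem. The covariate range is cut into blocks on which the estimation errors are constant up to $o(n^{-1/2})$. No derivatives of estimators, classes of smooth functions or entropy bounds are needed, and several assumptions can be dropped.
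\end{abstract}

\section{Introduction}

Conditional quantiles, whose use in regression goes back to Koenker and Bassett (1978), describe how a covariate $X$ acts on each part of the distribution of a response $Y$. In a location-scale model $Y=q_\tau(X)+s(X)\eps$, with $\eps$ independent of $X$, two functions and one error law determine all quantile curves. To check such a model one can insert residuals into the independence process of Hoeffding (1948) and Blum et al.\ (1961). For mean regression and related location functionals this was done by Einmahl and Van Keilegom (2008) and Neumeyer (2009). The quantile case is the main result, Theorem 3.1, of Birke, Neumeyer and Volgushev (2017), cited below as BNV. The aim of this paper is a simpler proof of that theorem.

The proof in BNV, the only one we know of, follows the method of Akritas and Van Keilegom (2001). The estimators of $q_\tau$ and $s$ are replaced by differentiable approximations, and the first two derivatives of these are shown to converge uniformly. This places the residual indicators in a Donsker class indexed by H\"older balls. Further bracketing arguments are needed to justify the replacement and to treat the scale estimator, which is itself computed from residuals. Two more lemmas, on the inversion functional and on empirical processes, are taken from Volgushev et al.\ (2013).

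We use a comparison of two rates instead. With bandwidth $h$, the estimation errors have size $r=(\log n/(nh))^{1/2}$. Over a block of covariate values of length $\ell$ their leading terms vary by about $r\ell/h$. Within a block we therefore replace them by constants. A constant shift of an empirical distribution function is easy to control, even if it depends on the data, and adding the resulting bounds over all blocks by the triangle inequality costs $(r\log n/(n\ell))^{1/2}$. The bandwidth condition of BNV gives $r=o(h^2)$, so both errors are $o(n^{-1/2})$ for $\ell=h^{7/4}$. This is the content of Lemma \ref{lem:shift}, which serves both for the scale estimator and for the final residuals.

The ingredients have well-known sources. Combining monotonicity with Bernstein's inequality on a grid is the method of Bahadur (1966). We locate a quantile through the sign of a centred distribution function estimate, as Ghosh (1971) does, and as Chernozhukov et al.\ (2010) do for rearrangements. Equivalent kernels are standard [see Fan and Gijbels (1996)]. Piecewise approximation also underlies the entropy bounds for smooth classes; our point is that a single resolution suffices. Closest in spirit is M\"uller et al.\ (2004), who work with exponential inequalities and use that the column sums of the smoothing weights are close to one. They treat a kernel-smoothed residual distribution function in homoscedastic mean regression, by means of degenerate U-processes. For Bahadur representations of other median-type location and scale estimators see Zhao et al.\ (2014).

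Section 2 contains the model, the estimators and the assumptions. The theorem is stated in Section 3, and Section 4 concludes. Appendix A gives the proof, and Appendix B proves the five lemmas that it uses.

\section{The model, estimators and assumptions}

Fix $\tau\in(0,1)$. We observe independent and identically distributed pairs $(X_i,Y_i)$ with
\begin{equation}\label{model}
Y_i=q_\tau(X_i)+s(X_i)\eps_i,\qquad i=1,\dots,n,
\end{equation}
where $\eps_i$ is independent of $X_i$, $P(\eps_i\le0)=\tau$ and $P(|\eps_i|\le1)=1/2$. Put $e_i=s(X_i)\eps_i$, and let $F_Y(\cdot|x)$, $F_e(\cdot|x)$ and $F_{|e|}(\cdot|x)$ be the conditional distribution functions of $Y_i$, $e_i$ and $|e_i|$ given $X_i=x$.

The estimators are those of BNV, built on the proposal of Dette and Volgushev (2008). They involve kernels $K,\omega,\kappa$ and bandwidths $h_n,d_n,b_n$. With $U(u)=(1,u,\dots,u^p)^t$, $p\ge2$, and $u_j=(x-X_j)/h_n$, the local polynomial weights are
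\begin{equation}\label{weights}
W_j(x)=U(0)^t\Big(\sum_{k=1}^nU(u_k)U(u_k)^tK(u_k)\Big)^{-1}U(u_j)K(u_j).
\end{equation}
For a distribution function $\Gamma$, a level $\alpha$ and a measurable function $\Psi$ let
\begin{equation}\label{H}
\begin{split}
H_{\Gamma,\alpha}(\Psi)&=\frac1{b_n}\int_0^1\int_{-\infty}^{\alpha}\kappa\Big(\frac{\Psi(\Gamma^{-1}(u))-v}{b_n}\Big)\,dv\,du\\
&=\int\Gamma\{y:\Psi(y)\le\alpha+b_nv\}\,\kappa(v)\,dv .
\end{split}
\end{equation}
Here $\Gamma\{\cdot\}$ is the measure induced by $\Gamma$, and the second form follows by substitution and Fubini's theorem. Given distribution functions $G$ and $G_s$, define
\begin{align*}
\hat F_Y(y|x)&=\sum_{j=1}^nW_j(x)\int I\{Y_j\le y-d_nv\}\,\omega(v)\,dv,
&\hat q_\tau(x)&=G^{-1}\big(H_{G,\tau}(\hat F_Y(\cdot|x))\big),\\
\hat F_{|e|}(y|x)&=\sum_{j=1}^nW_j(x)I\{|Y_j-\hat q_\tau(X_j)|\le y\},
&\hat s(x)&=G_s^{-1}\big(H_{G_s,1/2}(\hat F_{|e|}(\cdot|x))\big).
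\end{align*}
The integral in $\hat F_Y$ is the smoothed indicator that BNV write as $\Omega((y-Y_j)/d_n)$.

The first group of assumptions concerns the construction of the estimators.
\begin{enumerate}[label=(\textbf{K\arabic*})]
\item $K$ is a Lipschitz continuous density on $\R$ that vanishes outside $[-1,1]$, and the matrix $\mathcal M=\int U(u)U(u)^tK(u)\,du$ is invertible.
\item $\omega$ is integrable, vanishes outside $[-1,1]$ and has order $p_\omega$, that is, $\int\omega(v)\,dv=1$ and $\int v^k\omega(v)\,dv=0$ for $1\le k<p_\omega$.
\item $\kappa$ is a density with mean zero and finite variance.
\item $G$ and $G_s$ are strictly increasing. In a neighbourhood of $q_\tau([0,1])$ and $s([0,1])$, respectively, they are twice continuously differentiable with positive first derivative.
\end{enumerate}
The second group concerns the distribution of the data.
\begin{enumerate}[label=(\textbf{A\arabic*})]
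\item $X_i$ takes values in $[0,1]$ and has distribution function $F_X$. Its density $f_X$ is Lipschitz continuous and bounded away from zero on $[0,1]$.
\item $s$ is bounded above and bounded away from zero.
\item For some $d\ge3$ and all $k\le d$, the derivatives $\partial_x^k$ and $\partial_y^k$ of $F_Y(y|x)$ and $F_e(y|x)$ are continuous and bounded on $\R\times[0,1]$.
\item $\eps_i$ has distribution function $F_\eps$ and a positive, continuously differentiable density $f_\eps$, and the functions $yf_\eps(y)$ and $y^2f_\eps'(y)$ are bounded.
\end{enumerate}
For the bandwidths we require
\begin{enumerate}[label=(\textbf{BW})]
\item $\quad nh_n^5/\log n\to\infty\quad$ and $\quad d_n^{\,p_\omega\wedge d}+h_n^{(p+1)\wedge d}+b_n^2=o(n^{-1/2})$.
\end{enumerate}

\begin{rem}\rm
These conditions are implied by those under which BNV prove the theorem. For (K3) this needs a comment. Their list of assumptions makes $\kappa$ symmetric and is silent on its tails. Their proof takes $\kappa$ to be supported on $[-1,1]$, which is a hypothesis of the lemma in their supplement that linearizes (\ref{H}) and bounds its bias by $O(b_n^2)$. We read their theorem accordingly, and (K3) is then a weaker requirement.

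We do not use their differentiability assumptions on $K$, $\omega$ and $\kappa$, the mixed derivatives of $F_Y$ and $F_e$, their polynomial tail bound for $Y$, or their lower bounds on $d_n$ and $b_n$. $\blacksquare$
\end{rem}

\section{The independence process and its asymptotic expansion}

The residuals are $\hat\eps_i=(Y_i-\hat q_\tau(X_i))/\hat s(X_i)$. For $t\in[2h_n,1-2h_n]$ let $N(t)=\{i:2h_n<X_i\le t\}$ and
\begin{align*}
\hat F_{X,\eps,n}(t,y)&=\frac1{\#N(1-2h_n)}\sum_{i\in N(t)}I\{\hat\eps_i\le y\},\\
S_n(t,y)&=\sqrt n\Big(\hat F_{X,\eps,n}(t,y)-\hat F_{X,\eps,n}(1-2h_n,y)\,\hat F_{X,\eps,n}(t,\infty)\Big).
\end{align*}
For the remaining $t\in[0,1]$ set $S_n(t,y)=0$. The proof shows that these quantities are well defined with probability tending to one. With $f_{|\eps|}(1)=f_\eps(1)+f_\eps(-1)$ define
\begin{gather*}
\phi(y)=\frac{f_\eps(y)}{f_\eps(0)}\Big(1-y\,\frac{f_\eps(1)-f_\eps(-1)}{f_{|\eps|}(1)}\Big),\qquad
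\psi(y)=\frac{yf_\eps(y)}{f_{|\eps|}(1)},\\
g(\eps,y)=I\{\eps\le y\}-F_\eps(y)-\phi(y)\big(I\{\eps\le0\}-\tau\big)-\psi(y)\big(I\{|\eps|\le1\}-\tfrac12\big).
\end{gather*}

\begin{theo}[Birke, Neumeyer and Volgushev]\label{main}
Assume model (\ref{model}), (K1)--(K4), (A1)--(A4) and (BW). Then, uniformly in $t\in[0,1]$ and $y\in\R$,
\begin{equation}\label{expansion}
S_n(t,y)=\frac1{\sqrt n}\sum_{i=1}^ng(\eps_i,y)\big(I\{X_i\le t\}-F_X(t)\big)+o_P(1).
\end{equation}
Moreover, $S_n$ has a weak limit $S$ in $\ell^\infty([0,1]\times\R)$, which is a centred Gaussian process with
\[
\Cov\big(S(t,y),S(t',z)\big)=\big(F_X(t\wedge t')-F_X(t)F_X(t')\big)\,R(y,z).
\]
Here
\begin{align*}
R(y,z)={}&F_\eps(y\wedge z)-F_\eps(y)F_\eps(z)+\tau(1-\tau)\phi(y)\phi(z)+\tfrac14\psi(y)\psi(z)\\
&-\phi(y)c_0(z)-\phi(z)c_0(y)-\psi(y)c_1(z)-\psi(z)c_1(y)\\
&+\big(\phi(y)\psi(z)+\phi(z)\psi(y)\big)c_1(0),
\end{align*}
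with $c_0(y)=F_\eps(y\wedge0)-\tau F_\eps(y)$ and $c_1(y)=(F_\eps(y\wedge1)-F_\eps(-1))I\{y>-1\}-\frac12F_\eps(y)$.
\end{theo}

Appendix A contains the proof.

\begin{rem}\rm\label{rem:smooth}
Our $\hat F_{|e|}$ is the estimator defined in Section 2 of BNV. In their supplement the indicators in $\hat F_{|e|}$ are smoothed with $\omega$, as in $\hat F_Y$. The theorem holds for that version too; see the end of Appendix A. In the other direction, the proof allows $d_n=0$ and, with the second form of (\ref{H}), $b_n=0$. Thus no smoothing in the response direction is required. $\blacksquare$
\end{rem}

\section{Conclusion}

The expansion of the independence process rests on three properties of the estimation errors at the observed covariates. They are uniformly small, they are nearly constant on short blocks, and their partial sums are asymptotically linear. All three follow from Bernstein's inequality, and none involves differentiating an estimator. The bootstrap and monotonicity theorems of BNV need additional arguments and have not been considered here.

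\appendix

\section{Proof of the weak convergence result}

After fixing notation we expand $\hat q_\tau$, then $\hat s$, and then the residual process. Two classical results are used without proof [see van der Vaart and Wellner (1996), Lemma 2.2.9 and Example 2.1.3].
\begin{itemize}
\item \emph{Bernstein's inequality.} If $T_1,\dots,T_n$ are independent and centred with $|T_j|\le M$ and $\sum_j\Var(T_j)\le v$, then $P(|\sum_jT_j|>\sqrt{2vx}+Mx)\le2e^{-x}$ for $x>0$.
\item \emph{Donsker's theorem.} The centred empirical distribution function of an i.i.d.\ sample in $\R^2$, multiplied by $\sqrt n$, converges weakly in $\ell^\infty([-\infty,\infty]^2)$ to a tight centred Gaussian process.
\end{itemize}

\noindent{\bf Preliminaries.}
Write $F=F_\eps$, $f=f_\eps$, $q=q_\tau$, $h=h_n$ and
\[
L=\log n,\qquad r=\Big(\frac L{nh}\Big)^{1/2},\qquad \ell=h^{7/4}.
\]
By (BW), $h$ and $d_n$ are bounded by a negative power of $n$, while $r=o(h^2)$ and $r=o((L/n)^{2/5})$. Hence each of
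\begin{equation}\label{rates}
r^{4/3},\qquad \frac{r\ell}h=\Big(\frac{h^{1/2}L}n\Big)^{1/2},\qquad
\Big(\frac{rL}{n\ell}\Big)^{1/2},\qquad \frac L{n\ell},\qquad \Big(\frac{(h+d_n)L}n\Big)^{1/2}
\end{equation}
is $o(n^{-1/2})$, and so are the smaller quantities $r^2$, $rh$ and $r\ell^{1/2}$. The identities $F_e(1|x)=F(1/s(x))$ and $F_Y(0|x)=F(-q(x)/s(x))$, together with (A2)--(A4), show that $s$ and $q$ are continuously differentiable on $[0,1]$, hence Lipschitz.

Let $\hat F_{X,n}$ be the empirical distribution function of the covariates. Since $n^{-1/2}=o(h^2)$,
\begin{equation}\label{design}
\sup_t|\hat F_{X,n}(t)-F_X(t)|\le h^2
\end{equation}
holds with probability tending to one. Except in Step 5 below, \emph{we condition on covariates satisfying} (\ref{design}). An interval of length $\lambda\ge h^2$ then contains $O(n\lambda)$ of them. The proofs of Lemmas \ref{lem:int} and \ref{lem:noise}(iii) discard events of conditional probability $O(1/n)$. Outside these events all $O$- and $o$-terms have non-random bounds, uniformly in the covariates and in all indices and arguments. We write $A\doteq B$ if $A-B=o(n^{-1/2})$ in this sense.

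Put $N_1=\{i:h\le X_i\le1-h\}$, $N_2=N(1-2h)$ and
\[
\av{v_i}=\frac1n\sum_{i\in N(t)}v_i,\qquad t\in[2h,1-2h].
\]
A vector $(v_i)$ indexed by $N_1$ or $N_2$, which may depend on the data, is called \emph{flat} if
\[
v_i=O(r),\qquad\text{and}\qquad v_i\doteq v_k\ \text{ whenever }|X_i-X_k|\le\ell .
\]
Flatness is preserved by sums, by perturbations of order $o(n^{-1/2})$, and by multiplication with a bounded Lipschitz function of $X_i$.

The letter $Z$ stands for one of the five sequences $(Y_j)$, $(e_j)$, $(-e_j)$, $(|e_j|)$, $(F(\eps_j))$. Given the covariates, each consists of independent variables with uniformly bounded densities. Let
\[
\xi^Z_j(z)=I\{Z_j\le z\}-P(Z_j\le z\mid X_j),
\]
and for $i\in N_1$ define
\begin{align*}
D_i^Y(y)&=\sum_jW_j(X_i)\int\xi_j^Y(y-d_nv)\,\omega(v)\,dv,& A_i^Y&=D_i^Y(q(X_i)),\\
D_i^{|e|}(y)&=\sum_jW_j(X_i)\,\xi_j^{|e|}(y),& A_i^{|e|}&=D_i^{|e|}(s(X_i)).
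\end{align*}

\noindent{\bf Proof of Theorem \ref{main}.}
We study the relative estimation errors
\[
a_i=\frac{\hat q_\tau(X_i)-q(X_i)}{s(X_i)}\quad(i\in N_1),\qquad
\sigma_i=\frac{\hat s(X_i)-s(X_i)}{s(X_i)}\quad(i\in N_2).
\]

\emph{Step 1: location.} Lemma \ref{lem:w}(iv) gives $\hat F_Y(y|X_i)\doteq F_Y(y|X_i)+D_i^Y(y)$. By Lemma \ref{lem:noise}(i) we can apply Lemma \ref{lem:inv}, and obtain $a_i\doteq-A_i^Y/f(0)$. Lemma \ref{lem:noise}(ii) and (iii) now show that
\begin{equation}\label{loc}
(a_i)\text{ is flat},\qquad \av{a_i}\doteq-\frac{\av{I\{\eps_i\le0\}-\tau}}{f(0)} .
\end{equation}

\emph{Step 2: scale.} Let $i\in N_2$, so that $W_j(X_i)\ne0$ only for $j\in N_1$. The vector $\delta_j=s(X_j)a_j$ is flat, and for $y\ge0$
\[
I\{|Y_j-\hat q_\tau(X_j)|\le y\}=I\{e_j\le y+\delta_j\}+I\{-e_j\le y-\delta_j\}-1 .
\]
Apply Lemma \ref{lem:shift} to $(e_j)$ and to $(-e_j)$. Since $\xi_j^e(y)+\xi_j^{-e}(y)=\xi_j^{|e|}(y)$, we get
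\begin{equation}\label{scale1}
\hat F_{|e|}(y|X_i)\doteq D_i^{|e|}(y)+\sum_jW_j(X_i)\big[F_e(y+\delta_j|X_j)-F_e(-y+\delta_j|X_j)\big].
\end{equation}
Now $F_e(\pm y+\delta_j|X_j)=F(\pm y/s(X_j)+a_j)$ and $f'$ is bounded. Taylor's formula and Lemma \ref{lem:w}(iv) turn (\ref{scale1}) into
\[
\hat F_{|e|}(y|X_i)-F_{|e|}(y|X_i)\doteq D_i^{|e|}(y)+\sum_jW_j(X_i)\Big[f\Big(\frac y{s(X_j)}\Big)-f\Big(\frac{-y}{s(X_j)}\Big)\Big]a_j .
\]
In particular the left side is $O(r)$ for $y\ge0$, and it vanishes for $y<0$.

Put $\gamma=f(1)-f(-1)$, $\bar a_i=\sum_jW_j(X_i)a_j$ and $z=y-s(X_i)$. Whenever $W_j(X_i)\neq0$, the last bracket equals $\gamma+O(|z|+h)$. As $r|z|\le r^2+z^2$, Lemma \ref{lem:noise}(i) yields
\[
\hat F_{|e|}(y|X_i)-F_{|e|}(y|X_i)\doteq A_i^{|e|}+\gamma\bar a_i+O(z^2).
\]
Thus $\sigma_i\doteq-(A_i^{|e|}+\gamma\bar a_i)/f_{|\eps|}(1)$ by Lemma \ref{lem:inv}. By Lemma \ref{lem:w}(i)--(iii) we have $\bar a_i=O(r)$, $\bar a_i-\bar a_k=O(r\ell/h)$ for $|X_i-X_k|\le\ell$, and $\av{\bar a_i}=\av{a_i}+O(rh)$. Together with Lemma \ref{lem:noise}(ii) and (iii) this gives
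\begin{equation}\label{scale}
(\sigma_i)\text{ is flat},\qquad
\av{\sigma_i}\doteq-\frac{\av{I\{|\eps_i|\le1\}-\frac12}+\gamma\av{a_i}}{f_{|\eps|}(1)} .
\end{equation}

\emph{Step 3: residuals.} For large $n$ and $i\in N_2$ we have $|a_i|,|\sigma_i|\le1/2$. Then $\hat s(X_i)>0$, and $\hat\eps_i\le y$ is equivalent to $F(\eps_i)\le F(y)+\Delta_i(y)$, where
\[
\Delta_i(y)=F(y+a_i+y\sigma_i)-F(y)=f(y)(a_i+y\sigma_i)+O(r^2).
\]
The remainder is uniform in $y\in\R$, because the intermediate point $\zeta$ in Taylor's formula satisfies $|y|\le2|\zeta|+1$ and $(1+\zeta^2)f'(\zeta)$ is bounded. Since $f(y)$ and $yf(y)$ are bounded, $(\Delta_i(y))$ is flat, uniformly in $y$. Lemma \ref{lem:shift} for $(F(\eps_j))$, followed by (\ref{loc}) and (\ref{scale}), gives
\begin{equation}\label{resid}
\begin{split}
\av{I\{\hat\eps_i\le y\}-F(y)}&\doteq\av{I\{\eps_i\le y\}-F(y)}+f(y)\av{a_i}+yf(y)\av{\sigma_i}\\
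&\doteq\av{g(\eps_i,y)} .
\end{split}
\end{equation}

\emph{Step 4: centring and boundary.} Let $V_n(t,y)=n^{-1/2}\sum_{i=1}^ng(\eps_i,y)I\{X_i\le t\}$. The leading term in (\ref{expansion}) is $\tilde S_n(t,y)=V_n(t,y)-F_X(t)V_n(1,y)$. The function $g(\cdot,y)$ is a combination of three centred interval indicators with bounded coefficients. Hence Lemma \ref{lem:int} for $(F(\eps_j))$ shows that $V_n=O(L^{1/2})$, and that the observations with $i\notin N_2$ contribute $O((hL)^{1/2})=o(1)$ to $V_n(t,y)$.

If $t\notin[2h,1-2h]$, then $F_X(t)$ or $1-F_X(t)$ is $O(h)$, so $\tilde S_n(t,y)=o(1)$, while $S_n(t,y)=0$. For the other $t$ we have the identity
\[
S_n(t,y)=\frac{n^{3/2}}{\#N_2}\Big(\av{I\{\hat\eps_i\le y\}-F(y)}-\frac{\#N(t)}{\#N_2}\big\langle I\{\hat\eps_i\le y\}-F(y)\big\rangle_{1-2h}\Big).
\]
By (\ref{design}), $\#N(t)/n=F_X(t)+O(h)$ and $\#N_2/n=1+O(h)$. Inserting (\ref{resid}) and using $hL^{1/2}\to0$, we find $S_n=\tilde S_n+o(1)$. This proves (\ref{expansion}).

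\smallskip
\emph{Step 5: the limit.} We now drop the conditioning. Let $\alpha_n(t,y)$ be the empirical process of the pairs $(X_i,\eps_i)$, and put
\begin{align*}
B_n(t,y)&=\alpha_n(t,y)-F_X(t)\alpha_n(1,y)-F(y)\alpha_n(t,\infty)\\
&=\frac1{\sqrt n}\sum_{i=1}^n\big(I\{X_i\le t\}-F_X(t)\big)\big(I\{\eps_i\le y\}-F(y)\big).
\end{align*}
Almost surely $\tilde S_n(t,y)=B_n(t,y)-\phi(y)B_n(t,0)-\psi(y)(B_n(t,1)-B_n(t,-1))$. So $\tilde S_n$ is the image of $\alpha_n$ under a fixed bounded linear map, and by Donsker's theorem it converges weakly to a centred Gaussian process. Since $X_1$ and $\eps_1$ are independent, the covariance is the product of $F_X(t\wedge t')-F_X(t)F_X(t')$ and $E[g(\eps_1,y)g(\eps_1,z)]$. The second factor is $R(y,z)$, because $c_0(y)$ and $c_1(y)$ are the covariances of $I\{\eps_1\le y\}$ with $I\{\eps_1\le0\}$ and $I\{|\eps_1|\le1\}$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Remark \ref{rem:smooth}.}
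The smoothed version is $\int\hat F_{|e|}(y-d_nv|X_i)\,\omega(v)\,dv$. It is within $O(r+d_n)$ of $F_{|e|}(y|X_i)$ for all $y$. For $y\ge d_n$, evaluate (\ref{scale1}) at $y-d_nv$ and integrate against $\omega$. By Lemma \ref{lem:w}(iv) the sum changes by $o(n^{-1/2})$. The term $D_i^{|e|}$ becomes its smoothed version, which Lemma \ref{lem:noise} also covers. The rest of the proof is unchanged. \hfill$\Box$

\section{Technical results}

The assumptions of Theorem \ref{main} and the conventions of Appendix A remain in force. We omit the superscript $Z$.

\begin{lemma}[Weights]\label{lem:w}
Let $x,x'\in[h,1-h]$ and $t\in[2h,1-2h]$.
\begin{enumerate}[label=(\roman*)]
\item $W_j(x)=O(1/(nh))$, and $W_j(x)=0$ if $|x-X_j|>h$. In particular $\sum_j|W_j(x)|$ and $\sum_{i\in N_1}|W_j(X_i)|$ are $O(1)$.
\item $W_j(x)-W_j(x')=O(\ell/(nh^2))$ if $|x-x'|\le\ell$.
\item The numbers $\rho_j(t)=\sum_{i\in N(t)}W_j(X_i)-I\{j\in N(t)\}$ are $O(1)$, and $\sum_j|\rho_j(t)|=O(nh)$.
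\item For $\Psi=F_Y$ and $\Psi=F_e$,
\[
\sum_jW_j(x)\Psi(y|X_j)\doteq\Psi(y|x)\doteq\int\Psi(y\pm d_nv|x)\,\omega(v)\,dv .
\]
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
If $\varphi$ is Lipschitz and vanishes outside $[-1,1]$, then integration by parts, (\ref{design}) and (A1) give
\begin{equation}\label{riemann}
\frac1{nh}\sum_j\varphi\Big(\frac{x-X_j}h\Big)=f_X(x)\int\varphi(u)\,du+O(h).
\end{equation}
So the matrix inverted in (\ref{weights}) equals $nh(f_X(x)\mathcal M+O(h))$, and
\begin{equation}\label{equiv}
W_j(x)=\frac{K^*((x-X_j)/h)}{nhf_X(x)}+O\Big(\frac1n\Big)I\{|x-X_j|\le h\},
\end{equation}
where $K^*(u)=U(0)^t\mathcal M^{-1}U(u)K(u)$ is Lipschitz with integral one. This proves (i) and, since $\ell\ge h^2$, also (ii).

If $3h<X_j\le t-h$, then $N(t)$ contains every $i$ with $|X_i-X_j|\le h$. In this case (\ref{equiv}), and (\ref{riemann}) with $x=X_j$ and $\varphi(u)=K^*(-u)$, give $\rho_j(t)=O(h)$. If $X_j\le h$ or $X_j>t+h$, then $\rho_j(t)=0$. For the remaining $O(nh)$ indices, $\rho_j(t)=O(1)$ by (i). This proves (iii).

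The weights reproduce polynomials of degree at most $p$, and $\omega$ those of degree less than $p_\omega$. By Taylor's formula and (A3), the two errors in (iv) are therefore $O(h^{(p+1)\wedge d})$ and $O(d_n^{\,p_\omega\wedge d})$. \hfill$\Box$

\bigskip
Let $\mathcal W$ consist of the vectors $(1,\dots,1)$, $(W_j(X_i))_j$ and $(W_j(X_i)-W_j(X_k))_j$ with $i,k\in N_1$, and of all vectors obtained from these by setting to zero the entries with $X_j$ outside some interval. This set has $O(n^4)$ elements and depends only on the covariates.

\begin{lemma}[Intervals]\label{lem:int}
Outside an event of probability $O(1/n)$, for all $w\in\mathcal W$ and all intervals $J\subset\R$,
\[
\sum_jw_j\big(I\{Z_j\in J\}-P(Z_j\in J\mid X_j)\big)=\|w\|_\infty\,O\Big(\sqrt{m\,(|J|\wedge1)\,L}+L\Big),
\]
where $m$ is the number of nonzero entries of $w$ and $|J|$ is the length of $J$.
\end{lemma}

\noindent{\bf Proof.}
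After separating positive and negative parts and rescaling we may assume $0\le w_j\le1$. Denote the sum by $\Sigma(J)$. Cut $\R$ into $n$ intervals, called cells, each of mass one under $\sum_jP(Z_j\in\cdot\mid X_j)$. Let $J^-$ be the union of the cells contained in $J$, and $J^+$ the union of those meeting $J$. These sets differ by at most two cells, so
\[
\Sigma(J^-)-2\le\Sigma(J)\le\Sigma(J^+)+2,\qquad \Var(\Sigma(J^\pm))=O\big(m(|J|\wedge1)+1\big).
\]
There are $O(n^6)$ pairs consisting of a vector $w$ and a union of consecutive cells. Apply Bernstein's inequality with $x=7L$ to each. \hfill$\Box$

\begin{lemma}[Flat shifts]\label{lem:shift}
Let $w_j=W_j(X_i)$ with $i\in N_2$, or let $w_j=I\{j\in N(t)\}/n$. If $(\delta_j)$ is flat and defined wherever $w_j\ne0$, then, uniformly in $z\in\R$,
\[
\sum_jw_j\,\xi_j(z+\delta_j)\doteq\sum_jw_j\,\xi_j(z).
\]
The bound on the remainder depends on $(\delta_j)$ only through the two bounds in the definition of flatness.
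\end{lemma}

\noindent{\bf Proof.}
Let $\eta=o(n^{-1/2})$ bound $|\delta_j-\delta_k|$ for $|X_j-X_k|\le\ell$. Cover $[0,1]$ by consecutive disjoint intervals of length $\ell$, and group the indices with $w_j\neq0$ into blocks accordingly. A block $B$ has $O(n\ell)$ elements. Pick $k\in B$ and let $J=[z+\delta_k-\eta,z+\delta_k+\eta]$. For $j\in B$,
\[
|\xi_j(z+\delta_j)-\xi_j(z+\delta_k)|\le I\{Z_j\in J\}+O(\eta).
\]
Lemma \ref{lem:int} holds for all intervals at once, hence also for data-dependent ones. It gives
\begin{align*}
\sum_{j\in B}I\{Z_j\in J\}&=O(n\ell\eta+L),\\
\sum_{j\in B}w_j\big(\xi_j(z+\delta_k)-\xi_j(z)\big)&=\|w\|_\infty\,O\big(\sqrt{n\ell rL}+L\big).
\end{align*}
So $B$ contributes $\|w\|_\infty O(n\ell\eta+\sqrt{n\ell rL}+L)$ to the difference of the two sums. For both choices of $w$, the number of nonempty blocks times $\|w\|_\infty$ is $O(1/(n\ell))$. The total is
\[
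O\Big(\eta+\Big(\frac{rL}{n\ell}\Big)^{1/2}+\frac L{n\ell}\Big),
\]
which is $o(n^{-1/2})$ by (\ref{rates}). \hfill$\Box$

\begin{lemma}[Stochastic terms]\label{lem:noise}
Let $(Z_j,\theta_j)$ be $(Y_j,q(X_j))$ or $(|e_j|,s(X_j))$, and let $\mu$ be the measure $\omega(v)\,dv$ or the point mass at zero. For $i\in N_1$ put
\[
D_i(y)=\sum_jW_j(X_i)\int\xi_j(y-d_nv)\,\mu(dv),\qquad A_i=D_i(\theta_i).
\]
Outside an event of probability $O(1/n)$,
\begin{enumerate}[label=(\roman*)]
\item $D_i(y)=O(r)$ and $D_i(y)\doteq A_i+O((y-\theta_i)^2)$ for all $y\in\R$;
\item $(A_i)$ is flat;
\item $\av{A_i}\doteq\av{\xi_i(\theta_i)}$.
\end{enumerate}
Here $\xi_i(\theta_i)$ equals $I\{\eps_i\le0\}-\tau$ in the first case and $I\{|\eps_i|\le1\}-\frac12$ in the second.
\end{lemma}

\noindent{\bf Proof.}
Since $\mu$ has finite total variation, Lemma \ref{lem:int} with $w_j=W_j(X_i)$ gives $D_i(y)=O(r)$ and
\begin{equation}\label{modulus}
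D_i(y)-D_i(y')=O\big(r|y-y'|^{1/2}+r^2\big).
\end{equation}
Part (i) follows because $ru^{1/2}\le u^2+r^{4/3}$ for $u\ge0$ (distinguish $u\le r^{2/3}$ and $u>r^{2/3}$).

Let $|X_i-X_k|\le\ell$. Lemmas \ref{lem:w}(ii) and \ref{lem:int} give $D_i(\theta_i)-D_k(\theta_i)=O(r\ell/h)$, and (\ref{modulus}) gives $D_k(\theta_i)-D_k(\theta_k)=O(r\ell^{1/2}+r^2)$. This proves (ii).

For (iii), exchange the order of summation to write $n\av{A_i-\xi_i(\theta_i)}=\sum_jT_j$ with
\[
T_j=\sum_{i\in N(t)}W_j(X_i)\int\big(\xi_j(\theta_i-d_nv)-\xi_j(\theta_j)\big)\,\mu(dv)+\rho_j(t)\,\xi_j(\theta_j).
\]
The $T_j$ are independent, centred and uniformly bounded. If $W_j(X_i)\ne0$ and $|v|\le1$, the integrand has variance $O(h+d_n)$. Minkowski's inequality and Lemma \ref{lem:w}(i) and (iii) therefore give $\sum_j\Var(T_j)=O(n(h+d_n))$. There are at most $n+1$ different sets $N(t)$. By Bernstein's inequality with $x=2L$, outside an event of probability $O(1/n)$ all the sums $\sum_jT_j$ are $O(\sqrt{n(h+d_n)L}+L)=o(\sqrt n)$. \hfill$\Box$

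\begin{lemma}[Inversion]\label{lem:inv}
For $x\in[0,1]$ let $(\Gamma,\alpha,\theta,F_0,\lambda)$ be one of
\[
\big(G,\ \tau,\ q(x),\ F_Y(\cdot|x),\ f(0)/s(x)\big),\qquad
\big(G_s,\ \tfrac12,\ s(x),\ F_{|e|}(\cdot|x),\ f_{|\eps|}(1)/s(x)\big).
\]
Let $\hat F$ be a measurable function with $\sup_y|\hat F(y)-F_0(y)|=o(1)$. Suppose that for some number $A=O(r)$ and all $z$ in a fixed neighbourhood of zero
\[
\hat F(\theta+z)-F_0(\theta+z)\doteq A+O(z^2).
\]
Then $\Gamma^{-1}(H_{\Gamma,\alpha}(\hat F))\doteq\theta-A/\lambda$.
\end{lemma}

\noindent{\bf Proof.}
In both cases $F_0(\theta+z)=\alpha+\lambda z+O(z^2)$, and $\lambda$ is bounded away from zero and infinity. So there are constants $C,z_0>0$ and a sequence $\eta=o(n^{-1/2})$ such that
\[
|\hat F(\theta+z)-\alpha-A-\lambda z|\le Cz^2+\eta\qquad\text{for }|z|\le z_0 .
\]
Decrease $z_0$, independently of $x$, so that $8Cz_0\le\lambda$ and $|F_0(\theta\pm z_0)-\alpha|\ge\lambda z_0/2$, and so that $\Gamma'$, $1/\Gamma'$ and $\Gamma''$ are uniformly bounded on $[\theta-z_0,\theta+z_0]$. For $u\in\R$ put $z_u=(u-A)/\lambda$. We claim that
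\begin{equation}\label{level}
\Gamma\{y:\hat F(y)\le\alpha+u\}=\Gamma(\theta)+\Gamma'(\theta)z_u+O(u^2+r^2+\eta).
\end{equation}
For $|u|>\lambda z_0/4$ this is trivial, as the left side lies in $[0,1]$.

Let $|u|\le\lambda z_0/4$, so that $|z_u|\le z_0/2$ for large $n$. We compare the signs of $\hat F(\theta+z)-\alpha-u$ and $z-z_u$. For $|z|\ge z_0$ they agree, because $F_0$ is monotone and $\hat F-F_0=o(1)$. For $|z|\le z_0$ the inequality $z^2\le2(z-z_u)^2+2z_u^2$ gives
\[
|\hat F(\theta+z)-\alpha-u-\lambda(z-z_u)|\le\tfrac\lambda2|z-z_u|+2Cz_u^2+\eta ,
\]
so the signs agree unless $|z-z_u|\le2(2Cz_u^2+\eta)/\lambda$. The left side of (\ref{level}) therefore equals $\Gamma(\theta+z_u)+O(z_u^2+\eta)$, and the claim follows by Taylor's formula.

Now put $u=b_nv$ in (\ref{level}) and integrate against $\kappa$. By (\ref{H}) and (K3),
\[
H_{\Gamma,\alpha}(\hat F)=\Gamma(\theta)-\Gamma'(\theta)A/\lambda+O(b_n^2+r^2+\eta).
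\]
A Taylor expansion of $\Gamma^{-1}$ at $\Gamma(\theta)$ gives the assertion. \hfill$\Box$

\section*{References}

\begin{description}
\item[M.\,G.\ Akritas and I.\ Van Keilegom] (2001). \emph{Non-parametric estimation of the residual distribution.} Scand.\ J.\ Statist.\ 28, 549--567.
\item[R.\,R.\ Bahadur] (1966). \emph{A note on quantiles in large samples.} Ann.\ Math.\ Statist.\ 37, 577--580.
\item[M.\ Birke, N.\ Neumeyer and S.\ Volgushev] (2017). \emph{The independence process in conditional quantile location-scale models and an application to testing for monotonicity.} Statist.\ Sinica 27, 1815--1839. Numbering refers to arXiv:1609.07696.
\item[J.\,R.\ Blum, J.\ Kiefer and M.\ Rosenblatt] (1961). \emph{Distribution free tests of independence based on the sample distribution function.} Ann.\ Math.\ Statist.\ 32, 485--498.
\item[V.\ Chernozhukov, I.\ Fern\'andez-Val and A.\ Galichon] (2010). \emph{Quantile and probability curves without crossing.} Econometrica 78, 1093--1125.
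\item[H.\ Dette and S.\ Volgushev] (2008). \emph{Non-crossing non-parametric estimates of quantile curves.} J.\ Roy.\ Statist.\ Soc.\ B 70, 609--627.
\item[J.\,H.\,J.\ Einmahl and I.\ Van Keilegom] (2008). \emph{Specification tests in nonparametric regression.} J.\ Econometrics 143, 88--102.
\item[J.\ Fan and I.\ Gijbels] (1996). \emph{Local Polynomial Modelling and Its Applications.} Chapman and Hall, London.
\item[J.\,K.\ Ghosh] (1971). \emph{A new proof of the Bahadur representation of quantiles and an application.} Ann.\ Math.\ Statist.\ 42, 1957--1961.
\item[W.\ Hoeffding] (1948). \emph{A non-parametric test of independence.} Ann.\ Math.\ Statist.\ 19, 546--557.
\item[R.\ Koenker and G.\ Bassett] (1978). \emph{Regression quantiles.} Econometrica 46, 33--50.
\item[U.\,U.\ M\"uller, A.\ Schick and W.\ Wefelmeyer] (2004). \emph{Estimating the error distribution function in nonparametric regression.} Technical report, arXiv:1810.01645.
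\item[N.\ Neumeyer] (2009). \emph{Testing independence in nonparametric regression.} J.\ Multivariate Anal.\ 100, 1551--1566.
\item[A.\,W.\ van der Vaart and J.\,A.\ Wellner] (1996). \emph{Weak Convergence and Empirical Processes.} Springer, New York.
\item[S.\ Volgushev, M.\ Birke, H.\ Dette and N.\ Neumeyer] (2013). \emph{Significance testing in quantile regression.} Electron.\ J.\ Stat.\ 7, 105--145.
\item[Z.\ Zhao, Y.\ Wei and D.\,K.\,J.\ Lin] (2014). \emph{Asymptotics of nonparametric L-1 regression models with dependent data.} arXiv:1407.1225.
\end{description}

\end{document}
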